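\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:def}}
\newtheorem*{thmC}{Theorem \ref{thm:betti}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Fl}{\mathsf{F}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\cO}{\mathcal{O}}
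\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}

\newcommand{\stmtA}{Let $0<r<d$ be coprime, let $c=\gcd(d,r+1)$, and let $\pi=q_{d,r}(\E,\zeta)$. The braid group acts on $\HH^\bullet(\U;\CC)$ through the symmetric group $\W$ on $c$ letters, and for every $i$ we have
\[
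\dim \HH^i_\pi(\PP^{d-1})=\dim\left(\HH^i(\U;\CC)\otimes\sgn\otimes(\CC^c)^{\otimes c}\right)^{\W},
\]
where $\W$ permutes the factors of $(\CC^c)^{\otimes c}$. This number is independent of $(\E,\zeta)$.}

\newcommand{\stmtB}{Let $d$ and $r$ be coprime with $0<r<d-1$. For every $(\E,\zeta)$, the bracket $\pi=q_{d,r}(\E,\zeta)$ satisfies
\[
\HH^0_\pi(\PP^{d-1})=\CC,\qquad \HH^1_\pi(\PP^{d-1})=0,\qquad \HH^2_\pi(\PP^{d-1})\cong\HH^1(\E;\CC).
\]
It determines the pair $(\E,\zeta)$ up to isomorphism, and the family $q_{d,r}(-,-)$ is its universal analytic deformation.}

\newcommand{\stmtC}{Let $h^i$ be the dimension of the $i$th Poisson cohomology of $q_{d,r}(\E,\zeta)$.
\begin{enumerate}
\item If $i+2<\frac{d}{r(r+1)}$, then $h^i$ is the coefficient of $t^i$ in
\[
\frac{1}{1+t}\prod_{j=1}^r\frac{(1+t^{2j-1})(1+t^{2j+1})}{(1-t^{2j})^2}.
\]
\item If $r=1$, then $h^{2j}=j+1$ and $h^{2j+1}=j$ in all degrees up to $d-1$, with one exception: $h^{d-1}=2d-1$ when $d$ is even.
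\end{enumerate}}

\begin{document}

\title{The Poisson cohomology of elliptic brackets\\ of arbitrary corank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a topological formula for the Poisson cohomology, in all degrees, of every Feigin--Odesskii bracket $q_{d,r}$ on projective space. The formula involves the cohomology of one hypersurface complement, with an action of the symmetric group on $\gcd(d,r+1)$ letters. It applies in particular to the brackets with no open symplectic leaf, which are not holonomic. The proof uses the Harish-Chandra homomorphism to turn Poisson cohomology classes into theta functions. As applications, we find the universal deformation of every nonzero bracket in the family, and calculate the dimensions explicitly when $r=1$ or $d$ is large.
\end{abstract}

\tableofcontents

\section{Introduction}

The deformations of a complex Poisson manifold $(\X,\pi)$ are controlled by its Poisson cohomology $\HH^\bullet_\pi(\X)$, the hypercohomology of the Lichnerowicz complex $(\wedge^\bullet\cT_\X,[\pi,-])$. Few examples have been calculated in which the bracket has complicated singularities. A natural test is the family of elliptic brackets $q_{d,r}(\E,\zeta)$ on $\PP^{d-1}$, due to Feigin--Odesskii~\cite{FO} and Polishchuk~\cite{Po1}. Here $0<r<d$ are coprime integers, $\E$ is a smooth curve of genus one, and $\zeta$ is a nonzero vector field on $\E$. The generic symplectic leaf has codimension $c-1$, where
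\[
c=\gcd(d,r+1).
\]
In particular, the bracket is zero exactly when $r=d-1$.

Pym and Schedler~\cite[Theorem 4.6]{PS} computed $\HH^i_\pi$ for $i\le2$ when $r=1$ and $d$ is odd, and concluded that these brackets deform only by changing $(\E,\zeta)$. Hua and Polishchuk later showed, for all $r<d-1$, that $\HH^1_\pi=0$~\cite{HP3} and that the bracket determines $\E$~\cite{HP2}. For $c=1$, Matviichuk~\cite{Ma} obtained the brackets as deformations of normal crossings structures, whose moduli are described by the local Torelli theorem of~\cite{MPS1}; see~\cite{MPS2} for the noncommutative counterpart. For $q_{4,1}$, the cohomology of the associated quadratic Poisson algebra was computed by Tagne Pelap~\cite{TP}.

In this paper we treat all pairs $(d,r)$, all curves, and all cohomological degrees. The main difficulty is the case $c>1$. There is then no open leaf, so the bracket is neither log symplectic nor holonomic, and the methods of~\cite{MPS1,PS} are unavailable.

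To state the result, let $V$ be a direct sum of $c$ pairwise nonisomorphic stable bundles on $\E$, each of rank $(r+1)/c$ and degree $d/c$. Put
\begin{equation}\label{eq:U}
\U=\left\{[s]\in\PP\HH^0(\E,V)\ \middle|\ V/\cO s\text{ is stable}\right\}.
\end{equation}
This is the complement of a determinantal hypersurface of degree $d$ in a projective space of dimension $d-1$. The summands of $V$ correspond to $c$ distinct points of $\E$. We will see that $\HH^\bullet(\U;\CC)$ is locally constant as these points move, so that braiding them inside a disc acts on it.

\begin{thmA}\stmtA\end{thmA}

The formula comes from an isomorphism of $\HH^i_\pi$ with a space of vector-valued theta functions on an abelian variety of dimension $c-1$; see \eqref{eq:theta}. Studying $\U$ in low degrees, we remove both restrictions from the deformation theorem of~\cite{PS}:

\begin{thmB}\stmtB\end{thmB}

In higher degrees we obtain the following explicit values.

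\begin{thmC}\stmtC\end{thmC}

For general $(d,r,i)$ our answer remains topological: we do not have a closed expression for the character of $\W$ on $\HH^i(\U;\CC)$.

Let us indicate where the ingredients come from. The starting point is the map from $\PP^{d-1}$ to the moduli stack of bundles on $\E$, which Hua and Polishchuk~\cite{HP1} showed to be Lagrangian; Proposition~\ref{prop:algebroid} is an infinitesimal form of their result. We discard the unstable bundles by a weight argument modelled on Teleman's~\cite{Te}. We then bound the characteristic variety of a Gauss--Manin system by Laumon's method for Eisenstein sheaves~\cite{La}, for which see also~\cite{BZN,He} in genus one. The descent to $\E^c$ follows the ideas of Hotta--Kashiwara~\cite{HK} and Finkelberg--Ginzburg~\cite{FG}, and rests on a theorem of Levasseur--Stafford~\cite{LS1,LS2}.

\section{Elliptic Poisson structures}

\subsection{Sheaves on curves of genus one}

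We work with algebraic varieties; on $\PP^{d-1}$ the algebraic and analytic Poisson cohomologies agree by GAGA. Singular cohomology has complex coefficients unless stated otherwise. Let $\dd z$ be the one-form dual to $\zeta$.

The \emph{class} of a coherent sheaf on $\E$ is the pair $(\rk,\deg)$, and the Euler form is $\langle(r_1,d_1),(r_2,d_2)\rangle=r_1d_2-d_1r_2$. We write $\mu$ for the slope, which is $+\infty$ for torsion sheaves. For a sequence of classes $\tau=(\alpha_1,\dots,\alpha_m)$, put
\[
\kappa(\tau)=\sum_{i<j}\langle\alpha_j,\alpha_i\rangle.
\]
We use the following standard facts~\cite{At,LP,Po2}.
\begin{itemize}
\item The form $\dd z$ gives $\Ext^1(A,B)^*\cong\Hom(B,A)$. Hence Harder--Narasimhan (HN) filtrations split. We list HN factors in order of decreasing slope.
\item A sheaf is stable if and only if it is simple, if and only if it is semistable of primitive class. The determinant identifies the fine moduli space of stable sheaves of a given primitive class with a component of $\Pic(\E)$.
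\item For a primitive class $\gamma$, a Fourier--Mukai equivalence identifies families of torsion sheaves of length $k$ with families of semistable sheaves of class $k\gamma$.
\item Consider a family of bundles over a smooth base with surjective Kodaira--Spencer map. The locus of HN type $\tau$ is smooth of codimension $\kappa(\tau)$. At a bundle with HN factors $C_i$, its conormal space is $\bigoplus_{i<j}\Hom(C_j,C_i)$. The same holds with fixed determinant.
\item In any flat family, a specialization that changes the HN type strictly increases $\kappa$, which is twice the area of the HN polygon.
\end{itemize}
Throughout, we set $\beta=(r,d)$ and $\gamma=\frac1c(r+1,d)$.

\subsection{The Lichnerowicz complex}

Fix a stable bundle $F$ of class $\beta$, and let $\X\cong\PP^{d-1}$ be the space of lines in $\Ext^1(F,\cO)$. A point $x=[\phi]$ defines an extension
\[
0\to\cO\to V_x\to F\to0,
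\]
and $\mathsf T^*_x\X$ is the space of sections $s\in\HH^0(F)$ with $\phi s=0$ in $\HH^1(\cO)$. The bracket $\pi=q_{d,r}(\E,\zeta)$ is given by the Massey product
\[
\pi^\sharp(s)=\langle\phi,s,\phi\rangle\in\Ext^1(F,\cO)/\CC\phi,
\]
up to an overall sign that plays no role~\cite[Lemma 2.1]{HP2}.

Let $\cA$ be the Lie algebroid of infinitesimal symmetries of the family $(V_x)$. Its sections are the first-order operators on the universal bundle over $\X\times\E$ whose symbol is a vector field on $\X$, taken modulo functions on $\X$. The anchor $\rho$ is the symbol, and the bracket is the commutator.

\begin{proposition}\label{prop:algebroid}
The algebroid $\cA$ is isomorphic to the cotangent Lie algebroid of $\pi$, so its de Rham complex $\wedge^\bullet\cA^*$ is the Lichnerowicz complex. The Lie algebra $\fg_x=\ker\pi^\sharp_x$ is $\End(V_x)/\CC$, and its inclusion in $\mathsf T^*_x\X$ is the transpose of the Kodaira--Spencer map.
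\end{proposition}

\begin{proof}
As a chart of $\X$, take an affine hyperplane in $\Ext^1(F,\cO)$, and represent its points by harmonic $(0,1)$-forms $\phi$. Then $V_x$ is the smooth bundle $\cO\oplus F$ with the operator $\bar\partial+\Phi$. A symmetry has the form $\partial_v+u$, where
\[
\Phi=\begin{pmatrix}0&\phi\\0&0\end{pmatrix},\qquad
u=\begin{pmatrix}-a&h\\s&b\end{pmatrix},\qquad
\nabla u:=\bar\partial u+[\Phi,u]=\partial_v\Phi .
\]
In components, the last equation reads
\[
\bar\partial s=0,\qquad\bar\partial a=\phi s,\qquad\bar\partial b=s\phi,\qquad
\bar\partial h+a\phi+\phi b=\partial_v\phi.
\]
Thus $s$ is a covector and $v=\pi^\sharp(s)$.

Conversely, let $s$ be a covector. Since $F$ is simple, $a$ and $b$ exist and are unique up to constants. The sum of these constants is fixed by requiring the class of $a\phi+\phi b$ to be tangent to the chart, and the remaining freedom adds a scalar to $u$. Finally $h$ is unique because $\Hom(F,\cO)=0$. So $\sigma(v,u)=s$ defines an isomorphism $\cA\to\Omega^1_\X$ compatible with the anchors.

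To compare brackets, write $(u,\psi)=\int_\E\tr(u\psi)\wedge\dd z$. Then $\sigma(v,u)=(u,\dd\Phi)$, where $\dd\Phi$ is the differential along $\X$. For two symmetries, the identity $\dd\partial_v\Phi=\nabla\dd u+[\dd\Phi,u]$ and integration by parts give
\begin{align*}
L_v(u',\dd\Phi)&=(\partial_vu'+[u,u'],\dd\Phi)-(\dd u,\partial_{v'}\Phi),\\
\iota_{v'}\dd(u,\dd\Phi)&=(\partial_{v'}u,\dd\Phi)-(\dd u,\partial_{v'}\Phi).
\end{align*}
The difference of the left sides is the Koszul bracket of the two one-forms. The difference of the right sides is $\sigma$ of the commutator. The last assertion is the case $v=0$ of the formula $\sigma=(u,\dd\Phi)$.
\end{proof}

It will be useful to let $F$ vary in its moduli space $\M=\Pic^d(\E)$. We obtain a projective bundle $\X^+\to\M$ with fibres $\X$. Symmetries preserve $\det V_x$, so the algebroid $\cA$ on $\X^+$ is tangent to the fibres, and $\wedge^\bullet\cA^*$ is the fibrewise Lichnerowicz complex. By the proposition, the Kodaira--Spencer map of $\X$ is onto the traceless part of $\Ext^1(V_x,V_x)$. Hence that of $\X^+$ is onto the whole space.

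\subsection{Removing the unstable locus}

In the next statement the ambient variety may be either $\X$ or $\X^+$. We denote by $j$ the inclusion of the open set where $V_x$ is semistable.

\begin{proposition}\label{prop:excision}
For every quasi-coherent left $\cD$-module $\cF$, the restriction map
\[
\wedge^\bullet\cA^*\otimes\cF\to Rj_*j^*(\wedge^\bullet\cA^*\otimes\cF)
\]
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Remove the unstable HN strata one at a time. Local cohomology sheaves of $\cD$-modules are $\cD$-modules, so it suffices to prove that $\wedge^\bullet\cA^*\otimes\cF$ is exact when $\cF$ is supported on a single unstable stratum $\Z$, closed in an open subset. Note that $\rho(\cA)$ is tangent to $\Z$.

Locally on $\Z$, split the HN filtration as $V_x=\bigoplus C_i$. The endomorphism acting on $C_i$ by $i$ is a section of $\cA|_\Z$. Extend it to a local section $e$ of $\cA$. The vector field $\rho(e)$ vanishes on $\Z$, so $e$ acts $\cO_\Z$-linearly on $\cA|_\Z$ and on the normal bundle $N$. We claim that its eigenvalues are nonnegative integers on $\cA^*|_\Z$ and positive integers on $N$.

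Indeed, $\ad e$ maps $\cA_x$ into $\fg_x$, and it acts by $i-j$ on the summand $\Hom(C_j,C_i)$ of $\End(V_x)$, which vanishes unless $i\le j$. This proves the first half of the claim. If a function $g$ vanishes on $\Z$, then so does $\pi^\sharp\dd g$, and the Koszul formula gives $[e,\dd g]=\dd(\rho(e)g)$ along $\Z$. Thus $e$ acts on $N^*=\bigoplus_{i<j}\Hom(C_j,C_i)$ by $\ad e$, which proves the second half.

Let $\cF_k\subset\cF$ be the subsheaf killed by the $(k+1)$st power of the ideal of $\Z$. These subsheaves are $\cA$-stable and exhaust $\cF$. Kashiwara's equivalence~\cite[\S1.6]{HTT} gives $\cF_k/\cF_{k-1}\cong\Sym^kN\otimes\cF_0$. Write $\rho(e)=\sum y_i\xi_i$, where the $y_i$ are local equations for $\Z$ and the $\xi_i$ are vector fields. Then $e$ acts on $\cF_0$ by $-\sum\xi_i(y_i)=\tr(e|N)>0$. Hence the Lie derivative along $e$ is invertible on
\[
\wedge^\bullet\cA^*\otimes\Sym^kN\otimes\cF_0 .
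\]
It is also null-homotopic, by Cartan's formula. So each of these complexes is exact, and the result follows.
\end{proof}

As a by-product, we can decide when the holonomicity statement of~\cite{PS} extends.

\begin{corollary}
The bracket $q_{d,r}(\E,\zeta)$ is holonomic if and only if $c=1$.
\end{corollary}

\begin{proof}
Holonomicity means that $\wedge^\bullet\cT_\X\otimes\cD_\X$ has holonomic cohomology. If $c=1$, the semistable locus is symplectic, so this holds there~\cite[Corollary 2.5]{PS}. Now apply the proposition to $\cF=\cD_\X$, and recall that algebraic direct images preserve holonomicity. If $c>1$, the generic $\fg_x$ is nonzero, whereas a holonomic bracket has an open leaf~\cite[Corollary 2.7]{PS}.
\end{proof}

\section{D-modules and theta functions}

\subsection{The Gauss--Manin system}

Let $\Q$ be the variety of torsion sheaves $T$ of length $c$ on $\E$ equipped with a basis of $\HH^0(T)$. It is smooth, it carries an action of $\sG=\mathrm{PGL}_c$, and the support cycle gives an affine morphism
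\[
\chi:\Q\to\sS=\Sym^c\E .
\]
Fix an equivalence $\Psi$ from torsion sheaves to semistable bundles of slope $\mu(\gamma)$. The family $V=\Psi(T)$ makes $\Q$ a smooth atlas for the stack of semistable bundles of class $c\gamma$. In particular, the covectors on $\Q$ that annihilate the $\sG$-orbit are the elements of $\Ext^1(V,V)^*=\End(V)$. We call a covector \emph{nilpotent} if it is a nilpotent element of this algebra.

Let $\sS^\circ\subset\sS$ be the set of reduced divisors, and put $\Q^\circ=\chi^{-1}(\sS^\circ)$. Over $\Q^\circ$ the bundle $V$ is as in the introduction. Thus $\End(V)=\CC^c$, and there are no nonzero nilpotent covectors.

For a sequence $\tau=(\alpha_1,\dots,\alpha_m)$ of nonzero classes with sum $\beta$, let $p_\tau:\Fl_\tau\to\Q$ be the relative Quot scheme of flags of subsheaves
\[
\cO\cong V_0\subset V_1\subset\dots\subset V_m=V,\qquad[V_i/V_{i-1}]=\alpha_i .
\]
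Let $\Fl^\sst_\tau$ be the open subset where all $V_i/V_{i-1}$ are semistable. We are interested in the case $\tau=(\beta)$, for which we write
\[
f:\sP=\Fl^\sst_{(\beta)}\to\Q,\qquad\cM^i=R^if_*\Omega^\bullet_{\sP/\Q}.
\]
The map $f$ is smooth, since $\sP$ is open in the projective bundle $\PP\HH^0(V)$. Its fibres over $\Q^\circ$ are the varieties $\U$ of \eqref{eq:U}. The Gauss--Manin connection makes $\cM^i$ a $\sG$-equivariant regular holonomic $\cD_\Q$-module.

Let $g:\X^{+,\sst}\to\sS$ send a point $x$ of the semistable locus to the support cycle of $\Psi^{-1}(V_x)$.

\begin{lemma}\label{lem:GM}
We have $R^ig_*(\wedge^\bullet\cA^*)\cong(\chi_*\cM^i)^\sG$.
\end{lemma}

\begin{proof}
A point of $\sP$ amounts to a point $x\in\X^{+,\sst}$ and a basis of $\HH^0(\Psi^{-1}V_x)$ up to scale. So $\sP$ is the projective frame bundle of a vector bundle of rank $c$ on $\X^{+,\sst}$. The invariant vector fields on $\sP$ are the first-order operators on this vector bundle with scalar symbol, modulo functions. Those tangent to the fibres of $f$ are the symmetries of the family $\Psi^{-1}(V_x)$, or equivalently of $(V_x)$. Hence $\wedge^\bullet\cA^*$ is the complex of invariant sections of $\Omega^\bullet_{\sP/\Q}$. The lemma follows because $\chi$ and $\sP\to\X^{+,\sst}$ are affine and $\sG$ is reductive.
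\end{proof}

\begin{lemma}\label{lem:flags}
The scheme $\Fl_\tau$ is empty or smooth of pure dimension
\[
\dim\Q+d-1-\kappa(\tau).
\]
Any covector that annihilates the image of $\dd p_\tau$ at a point of $\Fl_\tau$ is nilpotent. In particular, the projective morphism $p_\tau$ is smooth over $\Q^\circ$.
\end{lemma}

\begin{proof}
The stack of sheaves of any given class on $\E$ is smooth of dimension zero. Since $\Ext^2$ vanishes on a curve, the stack of flags is smooth over the stack of their graded pieces, of relative dimension $-\langle\beta,(1,0)\rangle-\kappa(\tau)=d-\kappa(\tau)$. The piece $V_0\cong\cO$ contributes dimension $-1$. Pulling back to the atlas $\Q$ gives the first assertion.

A covector as in the statement annihilates the orbit, so it is an endomorphism $\theta$ of $V$. For $i\ge1$, the flag extends along every first-order deformation in the image of
\[
\Ext^1(V/V_{i-1},V_i)\to\Ext^1(V,V),
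\]
with $V_{i-1}$ deformed trivially. By Serre duality, the composite $V_i\to V\xrightarrow{\theta}V\to V/V_{i-1}$ is therefore zero. So $\theta$ preserves $V_0$ and is nilpotent on $V/V_0$. If $\theta$ acted on $V_0$ by a nonzero scalar, its generalized eigenspaces would split $\cO$ off from $V$. This is impossible, as $V$ is semistable of positive slope.
\end{proof}

\begin{proposition}\label{prop:nilp}
The characteristic variety of $\cM^i$ consists of nilpotent covectors. Over $\sS^\circ$, the sheaf $(\chi_*\cM^i)^\sG$ is a flat bundle with fibres $\HH^i(\U)$. These groups also form a local system when $\E$ varies.
\end{proposition}

\begin{proof}
We use the basic properties of singular support~\cite[\S5.4]{KS}. By the estimate for proper direct images and Lemma~\ref{lem:flags}, the complex $Rp_{\tau*}\CC_{\Fl_\tau}$ has nilpotent singular support. We claim that the same is true of $Rp_{\tau!}\CC_{\Fl^\sst_\tau}$.

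Stratify $\Fl_\tau$ by the HN types of the sheaves $V_i/V_{i-1}$. Each stratum other than $\Fl^\sst_\tau$ is homeomorphic over $\Q$ to some $\Fl^\sst_{\tau'}$, where $\tau'$ is the concatenation of these HN types and $\kappa(\tau')>\kappa(\tau)$. Since $\Fl_\tau$ is empty when $\kappa(\tau)$ is large, the claim follows by descending induction on $\kappa$.

In particular, $Rf_!\CC$ has nilpotent singular support. By Verdier duality so does $Rf_*\CC$, and the Riemann--Hilbert correspondence gives the first assertion.

Over $\Q^\circ$, the cohomology sheaves of $Rf_!\CC$ are thus local systems, with stalks $\HH^\bullet_c(\U)$. Dually, $\cM^i$ is a flat bundle with fibres $\HH^i(\U)$. It descends to $\sS^\circ$, because the fibres of $\chi$ there are orbits with connected stabilizers.

Finally, let $\E$ vary over a smooth base. The relative versions of $\Fl_\tau$ and $\Q^\circ$ are smooth over that base, so $p_\tau$ is still smooth and proper over $\Q^\circ$. The same induction proves local constancy.
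\end{proof}

\subsection{The Harish-Chandra homomorphism}

Let $\ft\subset\gl_c$ be the diagonal matrices and put $\delta=\prod_{i<j}(t_i-t_j)$. The theorem of Harish-Chandra and Levasseur--Stafford~\cite{LS1,LS2} says that restriction to invariant functions gives an isomorphism of algebras
\begin{equation}\label{eq:HC}
\bigl(\cD(\gl_c)/\cD(\gl_c)\ad(\gl_c)\bigr)^\sG\cong\delta^{-1}\,\cD(\ft)^\W\,\delta .
\end{equation}
Let $\varpi:\E^c\to\sS$ be the quotient by $\W$, and let $\Delta\subset\E^c$ be the reduced union of the diagonals. We let $\W$ act on $\cO(\Delta)$ through its action on rational functions.

\begin{proposition}\label{prop:HC}
Let $\cM$ be a coherent $\sG$-equivariant $\cD_\Q$-module whose characteristic variety consists of nilpotent covectors. Then there are a $\W$-equivariant flat vector bundle $\cL$ on $\E^c$ and an isomorphism of $\cO_\sS$-modules
\[
(\chi_*\cM)^\sG\cong(\varpi_*\cL(\Delta))^\W
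\]
that respects the connections over $\sS^\circ$.
\end{proposition}

\begin{proof}
We first recall the local structure of $\Q$. Given a divisor in $\sS$, choose a rational function on $\E$ that embeds it, as a subscheme, in the affine line. The same function embeds all divisors in an affine neighbourhood $\sS'$, and defines an \'etale map $\sS'\to\ft/\W$. By the Cayley--Hamilton theorem, a torsion sheaf is a module over the structure sheaf of its support cycle. Hence
\[
\chi^{-1}(\sS')=\sS'\times_{\ft/\W}\gl_c,\qquad\varpi^{-1}(\sS')=\sS'\times_{\ft/\W}\ft .
\]
In this chart, a covector annihilating the orbit of a matrix $x$ is a matrix $y$ commuting with $x$. This description and Serre duality give two bimodule isomorphisms $\Ext^1(V,V)^*\cong\End(V)$. They differ by a central unit, so they define the same nilpotent covectors.

Put $\mathcal K=(\chi_*\cM)^\sG$. We claim that $\mathcal K$ is $\cO_\sS$-coherent. Choose an invariant good filtration on $\cM$ over $\sS'$. Then $\operatorname{gr}\mathcal K$ is finitely generated over the ring of invariant functions on the cotangent bundle. By~\cite{Pr}, this ring is generated over $\cO(\sS')$ by finitely many traces of words in $x$ and $y$ that involve $y$. These traces vanish on the characteristic variety, where $y$ is nilpotent and commutes with $x$. So they act nilpotently on $\operatorname{gr}\mathcal K$, which proves the claim.

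Let $\cD'$ be the direct image under $\varpi$ of the sheaf of differential operators on the line bundle $\cO(\Delta)$, and put $\mathcal R=(\cD')^\W$. The formation of differential operators and of invariants commutes with \'etale base change. Therefore \eqref{eq:HC} identifies $(\chi_*(\cD_\Q/\cD_\Q\,\mathrm{Lie}\,\sG))^\sG$ with $\mathcal R$. The identification does not depend on the chart, since it is determined by the action on functions on $\sS$. As $\mathrm{Lie}\,\sG$ kills invariant sections, $\mathcal K$ is an $\mathcal R$-module.

Define an equivariant $\cD$-module $\cL$ on $\E^c$ by
\[
\varpi_*\cL(\Delta)=\cD'\otimes_{\mathcal R}\mathcal K .
\]
The $\W$-invariants of the right side are $\mathcal K$. Since $\operatorname{gr}\cD'$ is finite over its invariants, we have $\cD'=F_k\cD'\cdot\mathcal R$ for some step $F_k$ of the order filtration. If $m_1,\dots,m_l$ generate $\mathcal K$ locally over $\cO_\sS$, it follows that $\cD'\otimes_{\mathcal R}\mathcal K=\sum_aF_k\cD'\otimes m_a$. Thus $\cL$ is $\cO$-coherent, and so it is a flat vector bundle. Over $\sS^\circ$ we have $\mathcal R=\cD_\sS$, which gives the compatibility of the connections.
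\end{proof}

\subsection{The cohomology in all degrees}

\begin{theorem}\label{thm:main}\stmtA\end{theorem}

\begin{proof}
Let $\cL^i$ be the flat bundle attached to $\cM^i$ by Propositions~\ref{prop:nilp} and~\ref{prop:HC}. It extends the pullback of the local system $\HH^i(\U)$ across $\Delta$. Hence braids in a disc act through $\W$, and the resulting representation is the fibre of $\cL^i$ at a point of the small diagonal. By Proposition~\ref{prop:nilp}, this representation of a finite group varies continuously with $\E$, so its isomorphism class is constant. It remains to prove the formula.

The determinant of $\Psi(T)$ identifies $\M$ with $\Pic^c(\E)$. The projection $\X^{+,\sst}\to\M$ is then the composite of $g$ with the Abel--Jacobi map. Let $\Sigma:\E^c\to\M$ be the sum map. Choose a line bundle $L$ of degree $c$, with class $o\in\M$, and a basis $f_1,\dots,f_c$ of $\HH^0(L)$. The antisymmetric section $\det(f_a(z_b))$ of $L^{\boxtimes c}$ has divisor $\Delta+\Sigma^{-1}(o)$. Thus we have an equivariant isomorphism
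\begin{equation}\label{eq:frob}
\cO(\Delta)\otimes\Sigma^*\cO(o)\cong L^{\boxtimes c}\otimes\sgn .
\end{equation}
In particular, $\cO(\Delta)$ is ample on the fibres of $\Sigma$, which are abelian varieties. Since $\pi_1(\E^c)$ is abelian, $\cL^i$ is an iterated extension of flat line bundles. Consequently $R^k\Sigma_*\cL^i(\Delta)=0$ for $k>0$, and
\[
\mathcal H^i=(\Sigma_*\cL^i(\Delta))^\W
\]
is a vector bundle on $\M$ whose formation commutes with base change.

By Proposition~\ref{prop:excision}, Lemma~\ref{lem:GM} and the Leray spectral sequence, $\mathcal H^i$ is the $i$th direct image of $\wedge^\bullet\cA^*$ along $\X^+\to\M$. Polyvector fields on projective space have no higher cohomology, so these direct images are the cohomology sheaves of a bounded complex of vector bundles on $\M$. Being locally free, they commute with restriction to a point. We obtain
\begin{equation}\label{eq:theta}
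\HH^i_\pi(\X)\cong\HH^0\bigl(\Sigma^{-1}(\det F),\,\cL^i(\Delta)\bigr)^\W .
\end{equation}

To find the rank of $\mathcal H^i$, consider the vector field $(\zeta,\dots,\zeta)$ on $\E^c$. It is $\W$-invariant, tangent to $\Delta$, and lifts a nowhere vanishing vector field on $\M$. It therefore induces a connection on $\mathcal H^i$, so that $\deg\mathcal H^i=0$. By Riemann--Roch and \eqref{eq:frob},
\[
\rk\mathcal H^i=\chi(\M,\mathcal H^i(o))=\dim\bigl(\HH^0(\E^c,\cL^i\otimes L^{\boxtimes c})\otimes\sgn\bigr)^\W,
\]
the higher cohomology being zero as before.

Now apply the holomorphic Lefschetz theorem to $w\in\W$. The fixed locus of $w$ in $\E^c$ is connected and contains the small diagonal. Along it, the eigenbundles of $w$ on $\cL^i$ are flat, so the equivariant Chern character of $\cL^i$ is the constant $\tr(w|\HH^i(\U))$. Hence
\[
\tr\bigl(w\,|\,\HH^0(\cL^i\otimes L^{\boxtimes c})\bigr)=\tr\bigl(w\,|\,\HH^i(\U)\bigr)\cdot\tr\bigl(w\,|\,\HH^0(L)^{\otimes c}\bigr).
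\]
Since $\HH^0(L)\cong\CC^c$, the formula follows.
\end{proof}

When $\W$ acts trivially on $\HH^i(\U)$, the formula reduces to $\dim\HH^i_\pi=\dim\HH^i(\U)$, because $\wedge^c\CC^c$ is a line. The following example is at the other extreme.

\begin{example}
If $r=d-1$, then $c=d$ and $\pi=0$. The variety $\U$ is the torus $(\CC^*)^{d-1}$, and $\HH^i(\U)$ is the $i$th exterior power of the reflection representation. By Schur--Weyl duality, the theorem gives the dimension of the $\mathrm{GL}_d$-module with highest weight $(i+1,1^{d-1-i})$. This is Bott's formula for $\HH^0(\PP^{d-1},\wedge^i\cT)$.\qed
\end{example}

\section{Deformations and Betti numbers}

\subsection{The unstable hypersurface}

Fix $V$ as in the introduction, put $n=d-1$, and write $C_s=V/\cO s$. Let $\Y\subset\PP\HH^0(V)=\PP^n$ be the complement of $\U$. The locus $\Y_\tau$ where $C_s$ has HN type $\tau$ is the bijective image of an open subset of a fibre of $p_\tau$. By Lemma~\ref{lem:flags}, it is empty or of pure codimension $\kappa(\tau)$. In particular $\U\neq\emptyset$.

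Choose a stable bundle $F'$ of class $\beta$ with $\det F'\not\cong\det V$. Then $C_s$ is unstable exactly when $\Hom(F',C_s)\ne0$. This space is the kernel of the map
\[
s:\Ext^1(F',\cO)\to\Ext^1(F',V)
\]
between spaces of dimension $d$. So $\Y$ is a determinantal hypersurface, and $\U$ is affine.

\begin{proposition}\label{prop:low}
If $r<d-1$, then $\HH^1(\U)=0$, and the local system $\HH^2(\U)$ on $\sS^\circ$ is constant with fibre $\HH^1(\E)$.
\end{proposition}

\begin{proof}
The hypothesis says that $\langle\gamma,\beta\rangle=d/c\ge2$. The HN slopes of $C_s$ are at least $\mu(V)$. If equality holds for the last factor, then its class is $k\gamma$ for some $k\ge1$, and
\begin{equation}\label{eq:edge}
\kappa(\tau)\ge\langle k\gamma,\beta\rangle\ge2k .
\end{equation}

We will use the following construction repeatedly. Take an irreducible family of sheaves $C$ of class $\beta$ and determinant $\det V$, with all HN slopes greater than $\mu(V)$. The spaces $\Hom(V,C)$ form a vector bundle. The surjections form an open subset of it, which is irreducible if nonempty. Each surjection has kernel isomorphic to $\cO$, so it presents $C$ as some $C_s$.

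\emph{Codimension one.} A type with $\kappa=1$ has the form $(\eta',\eta)$, where $\langle\eta,\beta\rangle=1$ and $0<\rk\eta\le r$. These conditions determine $\eta$. So there is one stratum $\Y_1$ of codimension one, and it is dense in $\Y$.

Let $\widetilde\Y$ be the fibre of $p_{(\eta',\eta)}$ over $V$. It is smooth and projective of pure dimension $n-1$. The map $\nu:\widetilde\Y\to\Y$ is bijective over $\Y_1$, and hence surjective. The complement of $\nu^{-1}(\Y_1)$ is covered by images of flag schemes with larger $\kappa$, so it has smaller dimension.

By \eqref{eq:edge}, our construction applies to the sums of stable sheaves of classes $\eta'$ and $\eta$ with total determinant $\det V$. These are parametrized by $\Pic^{\deg\eta}(\E)$. Thus $\widetilde\Y$ is dominated, over this curve, by an open subset of a vector bundle. It follows that $\widetilde\Y$ is irreducible and that $h^{1,0}(\widetilde\Y)=1$, so pullback gives
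\[
\HH^1(\E)\cong\HH^1(\Pic^{\deg\eta}(\E))\cong\HH^1(\widetilde\Y).
\]
In particular $\Y$ is irreducible, and therefore $\HH^1(\U)=0$.

\emph{Codimension two.} Let $\Y_2$ be the union of the strata with $\kappa=2$. We claim that every connected component of $\Y_2$ has irreducible preimage under $\nu$.

Such a type has two terms, with $\langle\alpha_2,\alpha_1\rangle=2$. Their sum is primitive, so reduction modulo two shows that one term is primitive and the other is twice a primitive class. By the uniqueness of $\eta$, the type is $(\beta-2\eta,2\eta)$ or $(2\eta',\beta-2\eta')$.

In the first case, a quotient of $C_s$ of class $\eta$ has minimal slope, so it is a stable quotient of the last HN factor. In the second case, a subsheaf of class $\eta'$ is a stable subsheaf of the first factor. Thus the points of $\nu^{-1}(\Y_\tau)$ correspond to flags in $C_s$ with stable factors of classes
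\[
(\beta-2\eta,\eta,\eta)\qquad\text{or}\qquad(\eta',\eta',\beta-2\eta'),
\]
respectively. The stack of such filtered sheaves with determinant $\det V$ is irreducible, being smooth with connected fibres over a copy of $\E^2$. If $\mu(\alpha_2)>\mu(V)$, our construction proves the claim.

Otherwise, \eqref{eq:edge} forces $\tau=(2\eta',\gamma)$. The last HN factor is then one of the summands of $V$, and $s$ is a section of the sum $V'$ of the others. This divides $\Y_\tau$ into disjoint closed subsets, one for each summand. For each of them, the same argument applies to $V'$ and flags of type $(\eta',\eta')$. The claim is proved.

\emph{Conclusion.} Put $\Y'=\Y_1\cup\Y_2$, an open subset of $\Y$, and mark preimages under $\nu$ by tildes. By the claim, $\nu$ matches the components of $\widetilde\Y_2$ with those of $\Y_2$, and all of them have dimension $n-2$. So $\nu_*$ is an isomorphism on their top Borel--Moore homology. Comparing the exact sequence
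\[
0\to\HH^\BM_{2n-3}(\Y')\to\HH^\BM_{2n-3}(\Y_1)\to\HH^\BM_{2n-4}(\Y_2)
\]
with its analogue for $\widetilde\Y'$, we find
\[
\HH^1(\widetilde\Y')\cong\HH^\BM_{2n-3}(\widetilde\Y')\cong\HH^\BM_{2n-3}(\Y')\cong\HH_{2n-3}(\Y).
\]
The last step holds because $\dim(\Y\setminus\Y')\le n-3$.

The divisorial components of $\widetilde\Y\setminus\widetilde\Y'$ are exceptional for $\nu$. By the negativity lemma~\cite[Lemma 3.39]{KM}, their classes in $\HH^2(\widetilde\Y)$ are linearly independent. Hence $\HH^1(\widetilde\Y')=\HH^1(\widetilde\Y)$. Finally, the exact sequence of the pair $(\PP^n,\Y)$ and Poincar\'e duality give $\HH^2(\U)\cong\HH_{2n-3}(\Y)$.

The resulting isomorphism $\HH^1(\E)\cong\HH^2(\U)$ is built from pullback to $\widetilde\Y$, the map $\nu_*$, and a boundary map. All three are defined in families over $\Q^\circ$, so the local system is constant.
\end{proof}

\subsection{The universal deformation}

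To identify the deformation space, we need to recover the vector field $\zeta$ as well as the curve. The following refines the reconstruction theorem of~\cite{HP2}, which also uses extensions that split into two stable bundles.

\begin{proposition}\label{prop:torelli}
If $r<d-1$, the Poisson manifold $(\X,\pi)$ determines the lattice $\Lambda\subset\CC$ of periods of $\dd z$.
\end{proposition}

\begin{proof}
Call $x\in\X$ \emph{special} if $V_x=V'\oplus V''$ with $V'$ and $V''$ stable and $\mu(V')>\mu(V'')$. In that case
\begin{equation}\label{eq:book}
\fg_x=\CC e\oplus\fn,\qquad\fn\ne0,\qquad\ad e|_\fn=1,
\end{equation}
where $e$ is the projector onto $V'$ and $\fn=\Hom(V'',V')=[\fg_x,\fg_x]$.

Conversely, suppose that $\fg_x$ has the form \eqref{eq:book}, and lift $e$ to $\End(V_x)$. It has at least two eigenvalues, and its centralizer has dimension at most two. So $V_x$ is the sum of two simple eigenbundles of $e$. There are nonzero maps between them in exactly one direction, so their slopes differ. Thus being special is a property of the Poisson structure.

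Next we show that special points exist. The fibres of $g$ over $\sS^\circ$ are quotients of $\U$ by free actions of $(\CC^*)^{c-1}$. They are affine of dimension $d-c>0$, so they are not closed in the projective space containing them. Hence some $V_x$ is unstable. Choose $x$ and a splitting $V_x=V'\oplus V''$ with $\langle[V''],[V']\rangle$ positive and minimal. By Proposition~\ref{prop:algebroid}, every small deformation of $V_x$ with the same determinant occurs in $\X$. We may therefore assume that each of $V'$ and $V''$ is a sum of stable bundles of one slope. If either had $k>1$ summands, moving all but one to the other side would divide the pairing by $k$. So $x$ is special.

Let $\Z$ be a connected component of the set of special points with a fixed value of $\dim\fn$. It is a component of an HN stratum, with conormal bundle $\fn$. Since \eqref{eq:book} determines $e$ modulo $\fn$, the restriction $\omega=e|_{\mathsf T\Z}$ is a nowhere vanishing one-form that depends only on $\pi$. By Proposition~\ref{prop:algebroid}, it is the pullback along $\det V':\Z\to\Pic(\E)$ of the invariant form
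\[
\HH^1(\E,\cO)\to\CC,\qquad\psi\mapsto\textstyle\int_\E\psi\wedge\dd z,
\]
whose period lattice is $2\pi\sqrt{-1}\,\Lambda$.

The map $\det V'$ is smooth because $\omega$ does not vanish. Each nonempty fibre consists of the points $x$ with $V_x$ isomorphic to a fixed bundle. It is the image of an open subset of the space of sections of that bundle, and so is connected. Hence $\det V'$ is surjective on integral first homology, and the periods of $\omega$ form exactly the lattice $2\pi\sqrt{-1}\,\Lambda$.
\end{proof}

\begin{theorem}\label{thm:def}\stmtB\end{theorem}

\begin{proof}
By Proposition~\ref{prop:low}, we have $\cL^0=\cO$, $\cL^1=0$ and $\cL^2=\HH^1(\E)\otimes\cO$, with their obvious equivariant structures. Since $(\varpi_*\cO(\Delta))^\W=\cO_\sS$, the three groups are given by \eqref{eq:theta}. Proposition~\ref{prop:torelli} recovers $(\E,\zeta)\cong(\CC/\Lambda,\partial_z)$.

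As $\HH^1_\pi=0$ and $h^1(\cO_\X)=h^2(\cO_\X)=0$, there is a universal deformation whose base is an analytic germ inside $\HH^2_\pi\cong\CC^2$~\cite[Theorem 2.2]{PS}. The Feigin--Odesskii family is classified by a holomorphic map to this germ from a neighbourhood of $\Lambda$ in the two-dimensional manifold of lattices. By Proposition~\ref{prop:torelli}, the map is injective. An injective holomorphic map between manifolds of the same dimension is an open embedding. So the base is all of $(\CC^2,0)$, and the classifying map is an isomorphism of germs.
\end{proof}

\begin{corollary}
If $r<d-1$, the bivectors projectively equivalent to some $q_{d,r}(\E,\zeta)$ form a smooth Zariski open subset, of dimension $d^2+1$, in the scheme of Poisson bivectors on $\PP^{d-1}$.
\end{corollary}

\begin{proof}
The subset is constructible, and the theorem shows that it is open in the classical topology. Hence it is Zariski open. It is a two-parameter family of distinct $\mathrm{PGL}_d$-orbits with finite stabilizers, so it has dimension $d^2+1$. Its Zariski tangent spaces are the spaces of $2$-cocycles, which also have dimension $(d^2-1)+2$.
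\end{proof}

\subsection{Explicit dimensions}

Choose $F$ with $\det F\cong\det V$, and let $\widehat\U\subset\Hom(V,F)$ be the set of surjections. Taking kernels makes $\widehat\U$ a $\CC^*$-bundle over $\U$. The Picard group of the hypersurface complement $\U$ is finite, so the Gysin sequence gives
\begin{equation}\label{eq:cone}
\HH^\bullet(\widehat\U)\cong\HH^\bullet(\U)\otimes\HH^\bullet(\CC^*).
\end{equation}
The same sequence shows that the groups $\HH^i(\widehat\U)$ form a local system containing $\HH^i(\U)$.

We use the following case of Aumonier's h-principle~\cite[Theorem 1.1]{Au}. Let $\mathcal E$ be a vector bundle on a smooth projective curve whose sections surject onto $\mathcal E|_D$ for every effective divisor $D$ of degree $k+1$. Fix a closed subvariety of codimension at least two in the total space of $\mathcal E$. Then the inclusion of the holomorphic sections avoiding this subvariety into the continuous ones is a homology isomorphism in degrees less than $k$.

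\begin{theorem}\label{thm:betti}\stmtC\end{theorem}

\begin{proof}
For the first statement, take $\mathcal E=V^*\otimes F$, which is semistable of slope $\frac{d}{r(r+1)}$. The maps that are not surjective have codimension two, and the h-principle applies with $k=i+1$. So in degrees at most $i$, we may replace $\widehat\U$ by the space of continuous surjections $V\to F$.

These spaces are defined for $V=\Psi(\cO_D)$ even when $D$ is not reduced. They form a fibre bundle over the contractible space of divisors supported in a disc. Therefore $\W$ acts trivially on $\HH^i(\U)$, and $h^i=\dim\HH^i(\U)$ by Theorem~\ref{thm:main}.

At each point of $\E$, the group $\mathrm{SL}_{r+1}$ acts transitively on the surjections, with contractible stabilizer. So the space of continuous surjections is homotopy equivalent to the group of continuous automorphisms of $V$ with determinant one. This group is connected. By Atiyah--Bott~\cite[\S2]{AB}, the rational cohomology of its classifying space is freely generated by the K\"unneth components of $c_2,\dots,c_{r+1}$. The cohomology of the group is therefore free on generators of degrees $2j-1,2j,2j,2j+1$ for $1\le j\le r$. Now apply \eqref{eq:cone}.

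For the second statement, $V$ has rank two and $\widehat\U$ is its space of nowhere vanishing sections. We resolve the discriminant in the manner of Vassiliev~\cite{Va}. Let
\[
\mathsf B_k=\left\{(s,z_1,\dots,z_k)\ \middle|\ 0\ne s\in\HH^0(V(-z_1-\dots-z_k))\right\},
\]
which is finite over $\HH^0(V)\setminus0$. Take the direct image of its constant sheaf, and then the sign part under permutations of the $z_a$. The stalk at $s$ is the $k$th exterior power of the space of functions on the zero set of $s$. With the Koszul differential, these sheaves resolve the extension by zero of $\CC_{\widehat\U}$. Hence there is a spectral sequence
\[
E_1^{k,q}=\HH^q_c(\mathsf B_k)^\sgn\Longrightarrow\HH^{k+q}_c(\widehat\U).
\]
We examine it in total degrees at least $d+2$. The K\"unneth formula gives
\begin{equation}\label{eq:sign}
\sum_{k,a}\dim\HH^a(\E^k)^\sgn\,x^ky^a=\frac{(1+x)(1+xy^2)}{(1-xy)^2},
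\end{equation}
so only the degrees $k-1\le a\le k+1$ occur.

If $2k>d$, then $\mathsf B_k$ is empty. If $2k=d$, it is a $\CC^*$-bundle over two fibres of the sum map $\E^k\to\Pic^k(\E)$. The product of such a fibre with $\E$ is equivariantly isogenous to $\E^k$, so the sign part of the fibre's cohomology lies in degree $k-1$. This column therefore lies in total degrees at most $d+1$.

If $2k<d$, then $\mathsf B_k$ is the complement of the zero section in a vector bundle of rank $d-2k$ on $\E^k$. In total degrees at least $2k+3$, and in particular in our range, the Thom isomorphism gives
\[
E_1^{k,q}=\HH^a(\E^k)^\sgn,\qquad k+q=2d-3k+a .
\]
This also describes the source of any differential into such a term in our range: the source has total degree at least $d+1$ and lies in a column $k'$ with $2k'+3\le d$. The terms just described in column $k$ have total degree between $2d-2k-1$ and $2d-2k+1$. A differential raises both the column and the total degree, so none of these differentials can be nonzero.

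By Poincar\'e duality, $\HH^i(\widehat\U)$ for $i\le d-2$ thus has a filtration with graded pieces $\HH^a(\E^k)^\sgn$, where $3k-a=i$. The condition $2k<d$ is automatic here, since $i\ge2k-1$. These pieces do not depend on $V$, so the finite group $\W$ acts unipotently, and hence trivially, on $\HH^i(\U)$. Put $x=t^3$ and $y=t^{-1}$ in \eqref{eq:sign}, and apply \eqref{eq:cone} and Theorem~\ref{thm:main}. We find that $h^i$ is the coefficient of $t^i$ in $(1+t^3)/(1-t^2)^2$ for $i\le d-2$.

The groups vanish above degree $d-1$, since they are computed by global polyvector fields. The remaining value $h^{d-1}$ is then fixed by the Euler characteristic:
\[
\sum_i(-1)^ih^i=\sum_i(-1)^i\chi(\PP^{d-1},\wedge^i\cT)=(-1)^{d-1}d.\qedhere
\]
\end{proof}

\begin{example}
For the Sklyanin bracket $q_{4,1}$, the dimensions $h^i$ are $1,0,2,7$. Here $c=2$, and $\U$ has a free $\CC^*$-action, so its Euler characteristic is zero. By Proposition~\ref{prop:low}, its Betti numbers are $1,0,2,3$. In Theorem~\ref{thm:main} the trivial representation counts once and the sign representation counts three times. Hence $\HH^3(\U)=\CC\oplus\sgn^{\oplus2}$, and the Poisson cohomology is strictly larger than the cohomology of $\U$.\qed
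\end{example}

\begin{thebibliography}{99}
\small
\bibitem{At} M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.
\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.
\bibitem{Au} A.~Aumonier, \emph{An h-principle for complements of discriminants}, arXiv:2112.00326.
\bibitem{BZN} D.~Ben-Zvi and D.~Nadler, \emph{Elliptic Springer theory}, arXiv:1302.7053.
\bibitem{FO} B.~L. Feigin and A.~V. Odesskii, \emph{Vector bundles on an elliptic curve and Sklyanin algebras}, in Topics in quantum groups and finite-type invariants, Amer. Math. Soc., 1998, 65--84.
\bibitem{FG} M.~Finkelberg and V.~Ginzburg, \emph{Cherednik algebras for algebraic curves}, arXiv:0704.3494.
\bibitem{He} L.~Hennecart, \emph{Perverse sheaves with nilpotent singular support on the stack of coherent sheaves on an elliptic curve}, arXiv:2101.03813.
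\bibitem{HK} R.~Hotta and M.~Kashiwara, \emph{The invariant holonomic system on a semisimple Lie algebra}, Invent. Math. \textbf{75} (1984), 327--358.
\bibitem{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{D-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.
\bibitem{HP1} Z.~Hua and A.~Polishchuk, \emph{Shifted Poisson structures and moduli spaces of complexes}, arXiv:1706.09965.
\bibitem{HP2} Z.~Hua and A.~Polishchuk, \emph{Elliptic bihamiltonian structures from relative shifted Poisson structures}, arXiv:2007.12351.
\bibitem{HP3} Z.~Hua and A.~Polishchuk, \emph{Bosonization of Feigin--Odesskii Poisson varieties}, arXiv:2306.14719.
\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.
\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem{La} G.~Laumon, \emph{Faisceaux automorphes li\'es aux s\'eries d'Eisenstein}, in Automorphic forms, Shimura varieties, and $L$-functions, Vol.~I, Academic Press, 1990, 227--281.
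\bibitem{LP} J.~Le Potier, \emph{Lectures on vector bundles}, Cambridge Univ. Press, 1997.
\bibitem{LS1} T.~Levasseur and J.~T. Stafford, \emph{Invariant differential operators and an homomorphism of Harish-Chandra}, J. Amer. Math. Soc. \textbf{8} (1995), 365--372.
\bibitem{LS2} T.~Levasseur and J.~T. Stafford, \emph{The kernel of an homomorphism of Harish-Chandra}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{29} (1996), 385--397.
\bibitem{Ma} M.~Matviichuk, \emph{Elliptic log symplectic brackets on projective bundles}, arXiv:2310.05284.
\bibitem{MPS1} M.~Matviichuk, B.~Pym and T.~Schedler, \emph{A local Torelli theorem for log symplectic manifolds}, arXiv:2010.08692.
\bibitem{MPS2} M.~Matviichuk, B.~Pym and T.~Schedler, \emph{Creating quantum projective spaces by deforming $q$-symmetric algebras}, arXiv:2411.10425.
\bibitem{Po1} A.~Polishchuk, \emph{Poisson structures and birational morphisms associated with bundles on elliptic curves}, Internat. Math. Res. Notices (1998), no.~13, 683--703.
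\bibitem{Po2} A.~Polishchuk, \emph{Abelian varieties, theta functions and the Fourier transform}, Cambridge Univ. Press, 2003.
\bibitem{Pr} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.
\bibitem{PS} B.~Pym and T.~Schedler, \emph{Holonomic Poisson manifolds and deformations of elliptic algebras}, arXiv:1707.06035.
\bibitem{TP} S.~R. Tagne Pelap, \emph{Poisson (co)homology of polynomial Poisson algebras in dimension four: Sklyanin's case}, arXiv:0803.1635.
\bibitem{Te} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. (2) \textbf{152} (2000), 1--43.
\bibitem{Va} V.~A. Vassiliev, \emph{Complements of discriminants of smooth maps: topology and applications}, Amer. Math. Soc., 1992.
\end{thebibliography}

\end{document}
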